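# Shortest dissipative chain representations of open quantum systems

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A quantum system in a structured environment can lose coherence on a time scale as short as the memory of the environment itself. This happens for excitons in pigment-protein complexes and for many solid-state impurities, and it rules out weak-coupling master equations. A non-perturbative simulation must then carry part of the environment along, and its cost depends strongly on how many oscillators are kept.

Chin, Huelga and Plenio [1] showed how orthogonal polynomials map a harmonic environment exactly onto a semi-infinite chain. For spectral densities in the Szegő class, the far end of this chain acts as a universal bath with a semicircular density, and they proposed replacing it by something cheaper. If the chain is simply cut, the length needed grows linearly with the simulated time $T$ [2]. Nüßeler et al. [3] replaced the terminal bath by a few numerically fitted damped modes.

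Recent work has bounded the number of damped modes needed for an error $\varepsilon$ in the bath correlation function. Thoenniss et al. [4] and Huang et al. [5] obtained bounds of order $\log^2(T/\varepsilon)$ or better for sums of exponentials, which need not describe a physical environment. Reference [5] leaves open the completely positive case and the optimal dependence on the number of bands. The completely positive construction of [6] rests on a feasibility condition, which amounts to positivity of the fitted spectrum [7,8]. Trowbridge [9] constructed completely positive pseudomodes of polylogarithmic number, and proved a lower bound of order $\log^2$ for gapless fermionic baths at zero temperature. A related lower bound for power-law memory appears in [10]. These results fix orders of growth.

Sharp constants are known for simpler approximation problems. Examples are Hankel matrices with a single power law [11], exponential sums for $1/t$ [12], rational approximation of $z^\alpha$ [13,14], and the fitting of $1/|\omega|$ on a band by a passive network [15].

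Here we determine the minimal length itself. For a piecewise analytic spectral density whose edges and other singular points have exponents $\alpha_1,\dots,\alpha_m$, it is

$$
\Lambda(T,\varepsilon)=\frac1{\pi^2}\sum_{j=1}^m\int_0^{\log T}\Big(\log\frac1\varepsilon-\alpha_ju\Big)_+du, \tag{1}
$$

up to $O(L\log L)$, where $L=\log(T/\varepsilon)$ and $x_+=\max(x,0)$. This length is attained by a completely positive chain with next-nearest-neighbour couplings and a single damped site. No sum of exponentials, physical or not, does better. To our knowledge the sharp law is new even for unconstrained sums, as is the conclusion that positivity and locality cost nothing at leading order. Our analyticity assumptions are stronger than those of [5,9], but they cover the standard power-law and band-edge models.

Section 2.1 states the result precisely. Sections 2.2 and 2.3 construct the chain, Section 2.4 proves the lower bound, and Section 2.5 treats discrete peaks and correlated environments. Section 3 applies the law to the reduced dynamics and to particular densities, and Section 4 lists what remains open.

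## 2 Open-system Hamiltonians and damped chains

### 2.1 The model and its spectral densities

We take $H=H_s+VB+H_B$, with $B$ linear in the oscillators. The environment starts in a stationary Gaussian state of zero mean, uncorrelated with the system. Its influence is fixed by

$$
C(t)=\langle B(t)B(0)\rangle=\int_{\mathbb R}J(\omega)e^{-i\omega t}d\omega .
$$

At finite temperature $J$ stands for the thermalised density $\operatorname{sgn}(\omega)J(|\omega|)/(1-e^{-\beta\omega})$. Frequencies are measured in units of a fixed bath frequency.

A *network* is a set of $N$ modes, initially in the vacuum, with a Hermitian hopping matrix $\mathsf H$, a Lindblad loss matrix $\Gamma\ge0$ and a coupling vector $g$. It acts on the system as a Gaussian environment with correlation function $g^\dagger e^{-i(\mathsf H-i\Gamma)t}g$ [6,16]. A *damped chain* is the special network

$$
\begin{aligned}
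H&=H_s+\eta V(b_0+b_0^\dagger)+\sum_n\Big[\omega_nb_n^\dagger b_n+\big(t_nb_n^\dagger b_{n+1}+t_n'b_n^\dagger b_{n+2}+\text{h.c.}\big)\Big],\\
\dot\varrho&=-i[H,\varrho]+\gamma\big(b_1\varrho b_1^\dagger-\tfrac12\{b_1^\dagger b_1,\varrho\}\big).
\end{aligned}\tag{2}
$$

A function has *order* at most $N$ if it solves a homogeneous linear differential equation of order $N$ with constant coefficients. This includes every sum of $N$ complex exponentials and the correlation function of every $N$-mode network. Let $N_{\rm exp}(T,\varepsilon)$ be the least order of a function $F$ with

$$
\int_0^T|C(t)-F(t)|\,dt\le\varepsilon . \tag{3}
$$

Let $N_{\rm ch}(T,\varepsilon)$ be the least length of a damped chain whose correlation function satisfies Eq. (3).

Let $X=\{x_1<\dots<x_m\}$, $m\ge1$, divide the real line into open intervals $I_0,\dots,I_m$. We assume that the following hold for some $r,c>0$ and $0\le\sigma<1$.

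**(A)** The restriction $J_j$ of $J$ to $I_j$ extends holomorphically to
$$\{z:\ \operatorname{Im}z<0,\ \operatorname{dist}(z,I_j)<2r(1+\operatorname{dist}(z,X))\},$$
continuously up to $I_j$. There it is bounded by a constant times $\operatorname{dist}(z,X)^{-\sigma}e^{-|z|^c}$.

**(B)** The jump $D_j(p)=-i(J_j-J_{j-1})(x_j-ip)$ equals $d_jp^{\alpha_j}(1+o(1))$ as $p\to0$ in $\operatorname{Re}p>0$, with $d_j\ne0$ and $\alpha_j>-1$.

An edge $\omega^s$ has exponent $s$. A hard cutoff or a logarithmic van Hove peak has exponent $0$, and a kink has exponent $1$.

**Main result.** *Let $J\ge0$ satisfy (A) and (B). There is a constant $K$, depending only on $J$, such that*

$$
\Lambda-KL\log L\;\le\;N_{\rm exp}\;\le\;N_{\rm ch}\;\le\;\Lambda+KL\log L \tag{4}
$$

*for all $T\ge1$ and $0<\varepsilon\le1$ with $L=\log(T/\varepsilon)\ge K$. If every $\alpha_j>0$, then Eq. (4) also holds for $T=\infty$, with $L=\log(1/\varepsilon)$ and*

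$$
\Lambda=\frac{L^2}{2\pi^2}\sum_j\frac1{\alpha_j}. \tag{5}
$$

Below, $L$ is large, and the constants in $\lesssim$ and $O(\cdot)$ depend only on $J$. We write $\Lambda_j$ for the $j$th term of Eq. (1), so that $\Lambda_j=O(L^2)$. We shrink $r$ until $r\le\frac12$, the $x_j$ are at least $4r$ apart, and

$$
|D_j(p)|\lesssim|p|^{\alpha_j}\quad(|p|\le r),\qquad \operatorname{Re}\frac{D_j(y)}{d_j}\ge\frac{y^{\alpha_j}}2\quad(0<y\le r). \tag{6}
$$

Both bounds start from one contour deformation. Let $\Sigma$ consist of the segment from $x_1-ir$ to $x_m-ir$ and the rays $x_1-s-ir(1+s)$ and $x_m+s-ir(1+s)$, $s\ge0$, oriented from left to right. If $\Phi$ is bounded and holomorphic in the lower half-plane and continuous up to the real axis, Cauchy's theorem gives

$$
\int_{\mathbb R}J\Phi\,d\omega=\sum_j\int_0^rD_j(y)\,\Phi(x_j-iy)\,dy+\int_\Sigma J\Phi\,dz, \tag{7}
$$

where $J=J_j$ below $I_j$. We call the vertical segments the *cuts*.

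### 2.2 Logarithmic discretisation of the environment

Put $\varepsilon'=\varepsilon L^{-3}$ and take $T$ finite for now. A fit that is accurate only on $[0,T]$ need not have a positive spectrum. We therefore split $J$ into two positive parts, one of which can be fitted for all times. Let $a=r/(2T)$, let $M=O(L)$ be a sufficiently large even integer, and set

$$
\chi(z)=\prod_j\frac{(z-x_j)^{2M}}{(z-x_j)^{2M}+a^{2M}} .
$$

Each factor lies in $[0,1]$ on the real axis and on its own cut. It has modulus at most $2$ where $|z-x_j|\ge2a$.

The positive measure $(1-\chi)J\,d\omega$ has mass $\lesssim4^{-M}$ outside the intervals $|\omega-x_j|\le2a$. On each interval we replace it by its $M$-point Gauss rule, which is the chain mapping of [1] stopped after $M$ sites. The rule has positive weights and is exact up to degree $2M-1$. Since $2aT\le\frac12$, Taylor's theorem bounds the error on $[0,T]$ by $O(4^{-M})$. Thus $mM$ undamped modes represent this part with integrated error $\lesssim T4^{-M}\le\varepsilon'$.

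The other part has correlation function $C_\chi(t)=\int\chi Je^{-i\omega t}d\omega$. We approximate it in the norm

$$
\|F\|_*=\sum_{k=0}^4\int_0^\infty|F^{(k)}(t)|\,dt .
$$

For $e_z(t)=e^{-izt}$ with $\operatorname{Im}z<0$ we have $\|e_z\|_*\lesssim(1+|z|)^4/|\operatorname{Im}z|$.

We will repeatedly use the following *compression rule*. Suppose that a curve in the lower half-plane has $|z|\le L^{O(1)}$ and hyperbolic length $\int|dz|/|\operatorname{Im}z|=O(\log L)$. Suppose that it carries a measure with $\int|d\nu|/|\operatorname{Im}z|\le e^{O(L)}$. Then $\int e_z\,d\nu$ is within $\varepsilon'$ of a function of order $O(L\log L)$.

To see this, divide the curve into $O(\log L)$ pieces, each inside a disc $|z-z_0|\le|\operatorname{Im}z_0|/4$. On each piece replace $e_z$ by the first $q$ terms of its Taylor series about $z_0$, which gives a function of order at most $q$. Cauchy's estimate on the doubled disc bounds the total error by $2^{-q}e^{O(L)}$, so $q=O(L)$ suffices.

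Now apply Eq. (7) to $\Phi=\chi e_z$. The $mM$ simple poles of $\chi$ in the lower half-plane miss the cuts because $M$ is even. They add $mM$ decaying exponentials, which we keep exactly. The part of $\Sigma$ with $|z|>L^{2/c}$ contributes less than $\varepsilon'$ by (A), and the rest of $\Sigma$ obeys the compression rule.

It remains to treat the cuts. Fix $j$, write $\alpha=\alpha_j$, and substitute $p=re^{-u}$. The cut contributes $\int_0^\infty G(u)\,du$, where

$$
G(u)=p\,D_j(p)\,\chi(x_j-ip)\,e_{x_j-ip},\qquad \|G(u+iv)\|_*\lesssim\frac{e^{-\alpha u}}{\cos v}. \tag{8}
$$

The bound holds for $0\le u\le\log T$ and $|v|<\pi/2$, and for all $u\ge0$ when $v=0$.

Let $\mu=\log(1/\varepsilon')$, and let $U$ be the largest $u\le\log T$ with $\mu-\alpha u\ge1$. If $U<\log T$, then $\alpha>0$ and the range $u>U$ contributes $\lesssim e^{-\alpha U}\lesssim\varepsilon'$. If $U=\log T$, the range $u>\log4T$ contributes $\lesssim\int_0^{a/2}y^{\alpha-1}(y/a)^{2M}dy\lesssim a^\alpha4^{-M}\le\varepsilon'$. In either case we drop that range.

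On the main range we use a trapezoidal rule whose density of nodes varies linearly with $u$. This tapering is borrowed from rational approximation of corner singularities [14]. Put

$$
\theta=\frac\pi2-\frac1L,\qquad Q(u)=-\exp\Big[\frac i\theta\Big(\mu u-\frac{\alpha u^2}2\Big)\Big].
$$

Let $u_*$ be the last point of $[0,U]$ at which $Q=-1$. Then $U-u_*\le2\pi\theta$, so what remains of the cut beyond $u_*$ obeys the compression rule. For real $u$ and $v$,

$$
Q(u+iv)=Q(u)\exp\Big[-\frac{(\mu-\alpha u)v}\theta+\frac{i\alpha v^2}{2\theta}\Big]. \tag{9}
$$

Hence all solutions $u_k$ of $Q=1$ in the rectangle $[0,u_*]\times[-\theta,\theta]$ are real. Let $P_\pm$ run from $0$ to $u_*$ along the upper and lower halves of its boundary. The residue theorem for $G/(Q-1)$ gives

$$
\sum_k\frac{2\pi\theta\,G(u_k)}{\mu-\alpha u_k}-\int_0^{u_*}G\,du=\sum_\pm\int_{P_\pm}G\,\frac{Q^{\pm1}}{1-Q^{\pm1}}\,du . \tag{10}
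$$

On the horizontal sides $|Q^{\pm1}|=\varepsilon'e^{\alpha u}\le1/e$. By Eq. (8) they contribute $\lesssim\varepsilon'u_*/\cos\theta\lesssim\varepsilon/L$.

On the vertical sides the fraction in Eq. (10) is bounded. Indeed, Eq. (9) gives $\operatorname{Re}Q^{\pm1}\le0$ when $|\alpha|v^2\le\pi\theta$, and $|Q^{\pm1}|\le e^{-|v|/\theta}$ throughout. The images of these sides in the $z$-plane have hyperbolic length $\int dv/\cos v=O(\log L)$, so they obey the compression rule.

Each $G(u_k)$ is a single exponential. The number of nodes is

$$
\frac1{2\pi\theta}\int_0^{u_*}(\mu-\alpha u)\,du\le\Lambda_j+O(L\log L).
$$

Collecting all terms, we obtain a decaying function $F$ of order at most $\Lambda+O(L\log L)$ with

$$
\|C_\chi-F\|_*\lesssim\varepsilon/L. \tag{11}
$$

If $T=\infty$ and every $\alpha_j>0$, we take $\chi=1$ and $U=(\mu-1)/\alpha$. There are then no undamped modes and no poles, and the other estimates are unchanged.

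### 2.3 Positivity and the transformation to a chain

Let $E=C_\chi-F$. For $k\le3$ we have $|E^{(k)}(0)|\le\|E\|_*$. Adding to $F$ a cubic polynomial times $e^{-t}$, with coefficients $\lesssim\varepsilon/L$, makes these four values vanish and preserves Eq. (11). Define

$$
S(\omega)=\frac1\pi\operatorname{Re}\int_0^\infty F(t)e^{i\omega t}dt .
$$

The same transform of $C_\chi$ is $\chi J$. Four integrations by parts therefore give $|S-\chi J|\lesssim(\varepsilon/L)(1+\omega^2)^{-2}$.

The transform of $(1+t)e^{-t}$ is $(2/\pi)(1+\omega^2)^{-2}$. Adding an $O(\varepsilon/L)$ multiple of this function to $F$ makes $S>0$, while $S=O(\omega^{-4})$ and Eq. (11) still hold. The two corrections raise the order by at most four.

We now realise $F$ by spectral factorisation. That one loss channel suffices is known [7], as is the link between the decay of $S$ and the position of the loss [8]. We give a short derivation of the form needed here.

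Let $z_1,\dots,z_n$ be the exponents of $F$, with multiplicity, and let $\Pi(\omega)=\prod_k(\omega-z_k)$. Then $S|\Pi|^2$ is a positive polynomial of degree at most $2n-4$, so it equals $|P|^2$ for a polynomial $P$ of degree at most $n-2$. Let $\mathcal H\subset L^2(0,\infty)$ be the $n$-dimensional solution space of $\Pi(i\,d/ds)f=0$. Define $h\in\mathcal H$ by

$$
\hat h(\omega)=\int_0^\infty h(s)e^{i\omega s}ds=\sqrt{2\pi}\,\frac{P(\omega)}{\Pi(\omega)} .
$$

Since $\hat h=O(\omega^{-2})$, we have $h(0)=0$. Plancherel's theorem gives

$$
F(t)=\int S(\omega)e^{-i\omega t}d\omega=\int_0^\infty\overline{h(s)}\,h(s+t)\,ds=\langle h,e^{-i\mathsf At}h\rangle, \tag{12}
$$

where $\mathsf A=i\,d/ds$ on $\mathcal H$. Define $l\in\mathcal H$ by $\langle l,f\rangle=f(0)$. Integration by parts gives $\mathsf A-\mathsf A^\dagger=-i|l\rangle\langle l|$. Thus $\mathsf A=\mathsf H-i\Gamma$ with $\Gamma=\frac12|l\rangle\langle l|$, and $l\perp h$.

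Adjoin the undamped Gauss modes as a direct summand. The coupling vector $g$ consists of $h$ and the square roots of the Gauss weights, and it is still orthogonal to $l$. Apply the Gram–Schmidt procedure to

$$
g,\ l,\ \mathsf Hg,\ \mathsf Hl,\ \mathsf H^2g,\ \mathsf H^2l,\dots,
$$

discarding dependent vectors. The span is invariant under $\mathsf H$ and $\Gamma$, so we may restrict to it. The first two basis vectors are $g/\|g\|$ and $l/\|l\|$. Because $\mathsf H$ moves each member of the sequence two places forward and is Hermitian, it is pentadiagonal in this basis.

This is the chain of Eq. (2), with $\eta=\|g\|$ and $\gamma=\|l\|^2$. Its total error is $O(\varepsilon/L)\le\varepsilon$, which proves the upper bound in Eq. (4).

### 2.4 Universality of the minimal length

We now show that the kernel $C(t+s)$ cannot be approximated with much smaller rank. Each singular point supplies its own space of test functions. A similar separation of singularities is known for Hankel operators whose singular values decay as a power [17]. Here the cross terms must be made exponentially small.

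Fix $j$ and write $\alpha=\alpha_j$. Put

$$
\ell=\log\frac1\varepsilon-7\log L,\qquad\rho(u)=\frac{(\ell-\alpha u)_+}{\pi^2}.
$$

Let $I$ be the interval, possibly empty, on which $3\log L\le u\le\log T-3\log L$ and $\alpha u\le\ell$. Choose $n=\lfloor\int_I\rho\rfloor$ points $u_1<\dots<u_n$ in $I$ with $\int_{u_k}^{u_{k+1}}\rho=1$. Then

$$
\Lambda_j-O(L\log L)\le n\lesssim L^2 .
$$

Set $\lambda_k=e^{-u_k}$, and consider the Newman-type products

$$
\Delta_k=\prod_{i\ne k}\frac{|\lambda_k-\lambda_i|}{\lambda_k+\lambda_i}.
$$

The function $\kappa(u)=\log\coth(|u|/2)$ decreases with $|u|$, decays exponentially and has integral $\pi^2/2$. Compare each term of the following sum with the integral over the adjacent interval on the side of $u_k$. Since $\rho$ is Lipschitz,

$$
\log\frac1{\Delta_k}=\sum_{i\neq k}\kappa(u_i-u_k)\le\int\kappa(u-u_k)\rho(u)\,du\le\frac{\pi^2}2\rho(u_k)+O(1).
$$

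Therefore

$$
\Delta_k^{-2}\lesssim e^\ell\lambda_k^{\alpha}\le e^{O(L)}. \tag{13}
$$

Let $\phi(t)=\sum_kc_ke^{-\lambda_kt}$, with Laplace transform $R(p)=\sum_kc_k/(p+\lambda_k)$. We need two inequalities for $\phi$. For the first, pair $\phi$ with the function whose transform is $(p+\lambda_k)^{-1}\prod_{i\ne k}(p-\lambda_i)/(p+\lambda_i)$. That function has norm $(2\lambda_k)^{-1/2}$ and is orthogonal to $e^{-\lambda_it}$ for $i\ne k$. Hence

$$
|c_k|\le\sqrt{2\lambda_k}\,\Delta_k^{-1}\|\phi\|_2\le e^{O(L)}\|\phi\|_2 . \tag{14}
$$

For the second, interpolate $R$ at $y_k=\lambda_ke^{-\tau}$, where $0\le\tau\le1/n$:

$$
R(p)=\sum_kR(y_k)\,\frac{y_k+\lambda_k}{p+\lambda_k}\prod_{i\ne k}\frac{p-y_i}{p+\lambda_i}\cdot\frac{y_k+\lambda_i}{y_k-y_i}.
$$

On the imaginary axis $|p-y_i|\le|p+\lambda_i|$. The $k$th term therefore has norm at most $e\sqrt{2\lambda_k}\,\Delta_k^{-1}|R(y_k)|$. By Eq. (13) and the Cauchy–Schwarz inequality,

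$$
\|\phi\|_2^2\lesssim ne^\ell\sum_ky_k^{1+\alpha}|R(y_k)|^2 .
$$

Average over $\tau$, and use $y_k\le L^{-3}$ and $n^3e^\ell\lesssim1/(\varepsilon L)$. This gives

$$
\int_0^{L^{-3}}y^\alpha|R(y)|^2dy\gtrsim\varepsilon L\,\|\phi\|_2^2 . \tag{15}
$$

Now take one such function $\phi_j$ for each singular point, with $n_j$ coefficients, and normalise $\sum_j\|\phi_j\|_2^2=1$. To separate the points, take a new integer $M=\lceil L^2\rceil$ and set

$$
w(p)=\Big(\frac{1-e^{-6p/r}}{6p/r}\Big)^M .
$$

This is the Laplace transform of a probability density $\psi$ on $[0,6M/r]$. For $\operatorname{Re}p\ge0$ it satisfies $|w|\le\min\{1,(r/(3|p|))^M\}$, and $w\ge\frac12$ on $[0,L^{-3}]$. Define

$$
f=\sum_je^{ix_jt}(\phi_j*\psi),\qquad\tilde f=\sum_jd_j^{-1}e^{ix_jt}(\overline{\phi_j}*\psi).
$$

Both have $L^2$ norm $O(1)$. By Eq. (14) and $\lambda_k\ge L^3/T$, their $L^1$ norms are at most $e^{O(L)}$, and so are the $|R_j(p)|$ for $\operatorname{Re}p\ge0$.

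We have $\int_0^\infty fe^{-izt}dt=\sum_j(R_jw)(i(z-x_j))$, and similarly for $\tilde f$. Apply Eq. (7) to the product of these two transforms. On $\Sigma$, every term contains a factor $|w|\le3^{-M}$. On the $j$th cut the same is true of every term except the $j$th diagonal one. Hence

$$
\int_0^\infty\!\!\int_0^\infty C(t+s)f(t)\tilde f(s)\,dt\,ds=\sum_j\int_0^r\frac{D_j(y)}{d_j}|R_j(y)|^2w(y)^2dy+O\big(e^{O(L)-L^2}\big). \tag{16}
$$

By Eqs. (6) and (15), and since $\varepsilon\ge e^{-L}$, the real part is $\gtrsim\varepsilon L$.

If any nodes exist, then $T\ge L^6$, so $\psi$ is supported in $[0,T/4]$. The $L^1$ tails of $f$ and $\tilde f$ beyond $T/2$ are then at most $e^{O(L)-L^3/4}$. Since $C$ is bounded, the integral over $[0,T/2]^2$ also has real part $\gtrsim\varepsilon L$.

Suppose that $F$ satisfies Eq. (3) and has order $N<\sum_jn_j$. Then $F(t+s)=\sum_{i=1}^NF_i(t)\tilde F_i(s)$. We can choose the $\phi_j$, not all zero, so that $\int_0^{T/2}F_if\,dt=0$ for every $i$. For this choice,

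$$
\Big|\iint_{[0,T/2]^2}C(t+s)f(t)\tilde f(s)\Big|=\Big|\iint_{[0,T/2]^2}(C-F)(t+s)f(t)\tilde f(s)\Big|\le\varepsilon\|f\|_2\|\tilde f\|_2\lesssim\varepsilon .
$$

This is a contradiction for large $L$. Hence $N\ge\sum_jn_j$, which is the lower bound in Eq. (4). The case $T=\infty$ follows from $T=\varepsilon^{-1/\min_j\alpha_j}$, at which Eq. (1) already equals Eq. (5). This completes the proof of the main result. The lower bound did not use that $J$ is real or positive.

The order of the remainder in Eq. (4) cannot be reduced in general. For a finite band and $T=\log(1/\varepsilon)$, a Gauss rule with $O(L)$ nodes satisfies Eq. (3), while $\Lambda$ is of order $L\log L$.

### 2.5 Mixed and spatially correlated spectral densities

Finitely many delta peaks may be added to $J$. Each is one more undamped mode in Section 2.3, and each can be subtracted from $F$ in Section 2.4. Equation (4) is unchanged.

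Suppose next that $d$ system operators share one environment. Then $J$ is a positive semidefinite $d\times d$ matrix, whose entries we assume to satisfy (A). We replace (B) by

$$
D_j(p)=A_j(p)\operatorname{diag}\big(D_{j1}(p),\dots,D_{jd}(p)\big)A_j'(p).
$$

Here $A_j$ and $A_j'$ are holomorphic and invertible near $0$. Each $D_{jk}$ either vanishes identically or equals $p^{\alpha_{jk}}(1+o(1))$ with $\alpha_{jk}>-1$. The Smith normal form provides such a factorisation whenever $D_j$ is a power of $p$ times a holomorphic matrix.

The order of a matrix function is the least size of $\mathsf A$ in a representation $Ye^{-i\mathsf At}Y'$, and Eq. (3) is read in operator norm. **Equation (4) then holds with $\Lambda$ summed over all the $\alpha_{jk}$**, for chains with couplings of range $2d$ and at most $d$ damped sites. The system couples to at most the first $d$ sites.

For the upper bound, write $D_j$ as a sum of rank-one terms, one for each $D_{jk}$, and apply Eq. (10) to each. Every node then adds one to the order. The other contributions grow by at most a factor $d$. The Gauss rule becomes the compression of multiplication by $\omega$ to vector polynomials of degree below $M$, which again preserves moments up to degree $2M-1$. In Section 2.3 the real part becomes the Hermitian part, and the positive correction is a multiple of the identity.

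Matrix spectral factorisation [18] writes the positive definite rational function $2\pi S$ as $\hat h^\dagger\hat h$, with $\hat h$ rational, square and outer. Let $\mathcal H$ be spanned by the left shifts of the columns of $h$. The map $f\mapsto\int h(s)^\dagger f(s+\cdot)\,ds$ sends $\mathcal H$ into the span of the shifted columns of $F$. It is injective because the right shifts of an outer function are complete. So $\dim\mathcal H$ is at most the order of $F$, and Eq. (12) holds as before. Now $\Gamma$ has rank at most $d$, and its range is orthogonal to the columns of $h$. Starting the Gram–Schmidt procedure from the coupling vectors and the eigenvectors spanning that range gives the chain.

For the lower bound, take one $\phi_{jk}$ for each exponent, and shrink $r$ so that $A_j^{-1}$ and $A_j'^{-1}$ are holomorphic on $|p|\le2r$. In the transform of $f$, multiply $R_{jk}w$ by the $k$th column of the Taylor polynomial of $A_j'^{-1}$ of degree $\lfloor M/2\rfloor$. In $\tilde f$, replace $d_j^{-1}$ by the $k$th row of the corresponding polynomial of $A_j^{-1}$.

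These polynomials are $\lesssim\max(1,|p|/r)^{M/2}$. Their products with $w$ are therefore bounded, and $\lesssim3^{-M}(r/|p|)^{M/2}$ for $|p|\ge r$. The corresponding kernels are still supported in $[0,6M/r]$, and they have $L^1$ norm $O(L)$ by Plancherel's theorem. On the cuts the Taylor remainders are $O(2^{-M/2})$. Thus Eq. (16) holds with main term $\sum_{j,k}\int D_{jk}|R_{jk}|^2w^2dy$ and error $e^{O(L)}2^{-M/2}$, and the rest of Section 2.4 applies unchanged.

## 3 Applications

### 3.1 The reduced dynamics

Let $N_{\rm dyn}(T,\delta)$ be the least size of a network that reproduces the reduced state for $t\le T$ within trace norm $\delta\le\frac16$. We require this for every finite system with a single coupling operator $\|V\|\le1$, and for every initial system state. With $L=\log(T/\delta)$ large,

$$
N_{\rm dyn}=\frac m{\pi^2}\,\log T\,\log\frac1\delta+O\big(\log^2T+L\log L\big). \tag{17}
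$$

The first term dominates when $\log L\ll\log T\ll L$. It depends on the environment only through the number of singular points. In particular, every admissible finite band with an analytic interior has the same coefficient $2/\pi^2$.

For the upper bound we use a known estimate [16,19]. Two Gaussian environments with correlation functions $C$ and $F$ give reduced states that differ in trace norm by at most
$$\exp\Big(4\|V\|^2t\int_0^t|C-F|\Big)-1.$$
A damped chain with $\varepsilon=\delta/(8T)$ therefore suffices. Its length follows from Eq. (4), because $\Lambda(T,\varepsilon)=(m/\pi^2)\log T\log(1/\varepsilon)+O(\log^2T)$.

For the lower bound we may assume $T\ge2$ and $\delta\le T^{-4}$, since otherwise the remainder absorbs the first term. Take a two-level system in an equal superposition, with $H_s=0$ and $V=\sqrt\xi\,|1\rangle\langle1|$, $0\le\xi\le1$. Its coherence is $\frac12e^{-\xi\Theta(t)}$, where $\Theta(t)=\int_0^t(t-s)C(s)\,ds$. An $N$-mode network gives the same formula with its own function $\Theta_N$.

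For all $\xi\le1/(1+|\Theta|)$ we then have $|1-e^{\xi(\Theta-\Theta_N)}|\le e\delta<\frac12$. Continuity in $\xi$ selects the principal logarithm, so

$$
|\Theta-\Theta_N|\le2e\delta(1+|\Theta|)\lesssim\delta T^2 .
$$

Take second differences with a small fixed step $\tau$. That of $\Theta_N$ has order at most $N$. That of $\Theta$ is the Fourier transform of $J(\omega)[(1-e^{-i\omega\tau})/(i\omega)]^2$. This function satisfies (A) and (B) with the same exponents, because the extra factor is entire, bounded in the lower half-plane and non-zero at each $x_j$. Section 2.4, applied on $[0,T/2]$ with $\varepsilon$ of order $\delta T^3$, now gives Eq. (17).

### 3.2 The semicircular terminal density

The universal terminal bath of [1] has two edges of exponent $\frac12$. By Eq. (5), the smallest error over all times that an $N$-site damped chain can reach is

$$
\varepsilon_N=\exp\big(-\pi\sqrt{N/2}+O(\log N)\big),
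$$

and the same formula holds for arbitrary networks. This is the optimal rate for a Markovian closure in the sense of [3].

A nearest-neighbour chain damped only at its last site is far worse. Its spectral density is proportional to the squared modulus of the corner element of a tridiagonal resolvent, so $1/S$ is a polynomial of degree $2N$. Take $J=\sqrt{1-\omega^2}$ and $T=\infty$, so that Eq. (3) implies $|S-J|\le\varepsilon$. Then $1/S\le1/(2\varepsilon)$ for $\omega^2\le1-9\varepsilon^2$, while $1/S(1)\ge1/\varepsilon$. Chebyshev's growth bound for polynomials gives $\cosh(2N\operatorname{artanh}3\varepsilon)\ge2$, that is, $N\gtrsim1/\varepsilon$.

### 3.3 Other spectral densities

The table evaluates Eq. (1) for several common models, at zero temperature unless stated otherwise. In the last row two sites share an environment, with cross-density $J(\omega)\sin(\omega\tau)/(\omega\tau)$.

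| Density | Exponents | Time range | $\pi^2\Lambda$ |
|---|---|---|---|
| $\omega^s$ with a hard cutoff | $s,\ 0$ | $T\ge\varepsilon^{-1/s}$ | $\log T\log\frac1\varepsilon+\frac1{2s}\log^2\frac1\varepsilon$ |
| $\omega^se^{-\omega}$ | $s$ | all times | $\frac1{2s}\log^2\frac1\varepsilon$ |
| $\omega e^{-\omega}$, fixed positive temperature | $1$ | all times | $\frac12\log^2\frac1\varepsilon$ |
| Adolphs–Renger density of [1], without cutoff | $5$ | all times | $\frac1{10}\log^2\frac1\varepsilon$ |
| Correlated dimer with $\omega^se^{-\omega}$ | $s,\ s+2$ | all times | $\big(\frac1{2s}+\frac1{2s+4}\big)\log^2\frac1\varepsilon$ |

The thermal Ohmic density has only a kink at the origin. Its minimal length is therefore bounded in $T$, whereas the bound given for it in [5] grows with $T$.

## 4 Conclusions and open problems

We have shown that the semi-infinite chain of a piecewise analytic environment can be replaced by a finite chain with one damped site, and we have found its minimal length up to $O(L\log L)$. The leading term depends only on the exponents at the singular points, which contribute additively. It is the same as for unconstrained sums of exponentials.

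Several questions remain. The constant $K$ depends on the density, and hence on the temperature and the number of channels. We report no numerical tests, and the remainder may be significant at modest accuracy. Equation (17) does not fix the constant for the reduced dynamics when $\log T$ is comparable to $\log(1/\delta)$. Networks with thermal or squeezed modes have correlation functions of order up to $2N$, so for them our lower bound is halved. Finally, we have counted oscillators only. The local dimensions and bond dimensions needed to simulate the chain of Eq. (2) require a separate analysis.
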